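\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\halt}{\mathit{halt}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Short Proofs for the Total Variation Distance\\ of Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiefer showed that, for the total variation distance of two hidden Markov models,
(1)~it is undecidable whether it exceeds a given threshold, and
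(2)~approximating it is \#P-hard and possible in polynomial space.
We give short proofs of these results.
We assume only the undecidability of Post's correspondence problem and the \#P-hardness of \#SAT.
The polynomial-space algorithm rounds vectors to a grid and squares a matrix repeatedly; it needs neither floating-point analysis nor counting in polynomial space.
As a by-product, the non-strict threshold problem, which Kiefer left open, is undecidable as well.
\end{abstract}

\section{Introduction}

A \emph{labelled Markov chain (LMC)}, or \emph{hidden Markov model}, produces a random word by walking through a finite set of states.
In each step it either outputs a letter and moves on, or stops.
The following LMC has two states, and \$ marks stopping:
\begin{center}
\begin{tikzpicture}[>=stealth,thick]
\node[state] (q1) at (0,0) {$q_1$};
\node[state] (q2) at (5.5,0) {$q_2$};
\path[->] (q1) edge[loop left] node {$\frac12 a$} (q1)
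          (q1) edge node[above] {$\frac12 \$$} (1.8,0)
          (q2) edge[loop left] node {$\frac14 a$} (q2)
          (q2) edge node[above] {$\frac34 \$$} (7.3,0);
\end{tikzpicture}
\end{center}
The word $a^n$ has probability $2^{-n-1}$ from~$q_1$ and probability $3 \cdot 4^{-n-1}$ from~$q_2$.
The \emph{(total variation) distance} of two such distributions is the most by which they disagree on a set of words.
Here it is~$\frac14$, and the empty word is a witness.
LMCs are a standard model in speech recognition, computational biology and verification, and the distance bounds the error that arises when one model is substituted for another.

Lyngs{\o} and Pedersen~\cite{LP02} proved that computing the distance is NP-hard, and Cortes, Mohri and Rastogi~\cite{CMR07} extended this to approximation.
Chen and Kiefer~\cite{CK14} studied the distance for infinite words.
Kiefer~\cite{Kie18} then proved the three results that concern us: it is undecidable whether the distance is greater than a given rational, and approximating it within an error given in binary is \#P-hard and in PSPACE.
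They appear below, at full strength, as Theorems \ref{thm-strict}, \ref{thm-hard} and~\ref{thm-pspace}.

The two lower bounds in~\cite{Kie18} use separate constructions.
One starts from the emptiness problem for probabilistic automata, whose undecidability is a theorem in its own right (see~\cite{Rote24}); the other starts from counting the words accepted by a nondeterministic automaton.
We keep Kiefer's idea of comparing the distance with a computable lower bound, but use a single construction (Lemma~\ref{lem-realise}), which applies directly to Post's correspondence problem and to \#SAT.
It also settles the non-strict threshold problem (Theorem~\ref{thm-nonstrict}), which was left open in~\cite{Kie18} and in~\cite[Remark~4.8]{CKMP}; we know of no earlier solution.

The larger simplification concerns the upper bound.
The algorithm in~\cite{Kie18} tries to decide, for an exponentially long random word, which distribution gives it more weight.
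This calls for floating-point arithmetic with small relative error, a backward error analysis, an estimate for the misclassified words, and Ladner's theorem on counting in polynomial space~\cite{Lad89}.
We never compare the probabilities of a word.
Instead we view the distance as a seminorm of the difference of the initial distributions.
This seminorm is $1$-Lipschitz, so plain rounding turns the distance into an entry of a power of one exponentially large matrix (Lemma~\ref{lem-grid}).

Rounding normalised state vectors to a grid is a familiar technique for partially observable Markov decision processes~\cite{Lov91}; see~\cite{ACLS25} for a recent use with a Lipschitz estimate like ours.
For the total variation distance, the closest ideas are the merging of nearby likelihood ratios by Feng, Liu and Liu~\cite{FLL24} and of nearby directions by Fu~\cite{Fu26}; see also~\cite{BCFM26}.
Those three papers give approximation schemes for distributions of explicitly bounded length and do not address the space bound for LMCs with cycles.

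\section{Preliminaries}

Vectors are rows, and $\norm{x} := \sum_q |x(q)|$.
A nonnegative matrix is \emph{substochastic} if all its row sums are at most~$1$.
A map~$M$ from letters to square matrices is extended to words by $M(a_1 \cdots a_k) := M(a_1) \cdots M(a_k)$.
All numbers in inputs are rationals written in binary.

\begin{definition}
An \emph{LMC} $(Q,\Sigma,M,\eta)$ consists of finite sets $Q$ of states and $\Sigma$ of letters, a matrix $M(a) \in [0,1]^{Q \times Q}$ for each $a \in \Sigma$, and stopping probabilities $\eta \in [0,1]^Q$, such that $\eta(q) + \sum_{a,q'} M(a)(q,q') = 1$ for all~$q$.
From every state, some state~$q$ with $\eta(q)>0$ must be reachable.
The LMC is \emph{acyclic} if its transitions of positive probability form no cycle.
\end{definition}

A distribution~$\pi$ on~$Q$ gives the word $w \in \Sigma^*$ probability $\pi(w) := \pi M(w) \eta^\top$.
The \emph{distance} of two initial distributions is
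\[
 d(\pi_1,\pi_2) \ := \ \frac12 \sum_{w \in \Sigma^*} |\pi_1(w) - \pi_2(w)|
 \ = \ \max_{W \subseteq \Sigma^*} |\pi_1(W) - \pi_2(W)| \,.
\]
To compare two different LMCs, take their disjoint union.

We use two classical results.
First, \emph{Post's correspondence problem (PCP)} is undecidable~\cite{Post46}: given a finite alphabet~$\Sigma$ and morphisms $u, v : \Sigma^* \to \{1,2\}^*$, is there a \emph{solution}, i.e., a nonempty word~$w$ with $u(w) = v(w)$?
Second, \#SAT, the problem of counting the satisfying assignments of a formula in conjunctive normal form, is \#P-hard~\cite{Val79}.

\section{The Threshold-Distance Problem}

The \emph{strict threshold-distance problem} asks, for an LMC, initial distributions $\pi_1,\pi_2$ and a rational~$\tau$, whether $d(\pi_1,\pi_2) > \tau$.
The \emph{non-strict} problem asks whether $d(\pi_1,\pi_2) \ge \tau$.
Requiring $\tau \in [0,1]$ makes no difference, since the other instances are trivial.

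\subsection{Strict Thresholds}

\begin{theorem}[Kiefer] \label{thm-strict}
No algorithm decides the strict threshold-distance problem.
\end{theorem}

By a \emph{weighted automaton} we mean a distribution~$\alpha$ on a finite set~$Q$, nonnegative rational matrices $A(a)$ for $a \in \Sigma$, and a vector $\beta \in \Q^Q$ whose entries may be negative.
It computes the function $f(w) := \alpha A(w) \beta^\top$.
Call a rational $\lambda > 0$ \emph{small} for the automaton if
\[
 \lambda \Big( |\beta(q)| + \sum_{a,q'} A(a)(q,q') \Big) \ \le \ \frac12 \qquad \text{for all } q \in Q \,.
\]
Such a~$\lambda$ can be found in polynomial time.
All our lower bounds come from the next lemma.

\begin{lemma} \label{lem-realise}
From a weighted automaton for~$f$ and a small~$\lambda$, we can compute in polynomial time the rational number $y := \sum_{w} \lambda^{|w|+1} f(w)$ and an LMC with initial distributions $\pi_1,\pi_2$ such that
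\[
 d(\pi_1,\pi_2) \ = \ \sum_{w \in \Sigma^*} \lambda^{|w|+1} |f(w)| \,.
\]
If the automaton is acyclic, so is the LMC.
\end{lemma}
\begin{proof}
The row sums of $\lambda \sum_a A(a)$ are at most~$\frac12$, so the geometric series gives $y = \lambda \alpha \big(I - \lambda \sum_a A(a)\big)^{-1} \beta^\top$.

Write $\beta = \beta_1 - \beta_2$, where $\beta_1,\beta_2 \ge 0$ are the positive and negative parts.
The LMC has two copies $Q \times \{1,2\}$ of~$Q$, a state $\halt$ that always stops, and a new letter~$e$.
In state $(q,i)$ it
\begin{itemize}
\item outputs $a \in \Sigma$ and moves to $(q',i)$ with probability $\lambda A(a)(q,q')$;
\item outputs $e$ and moves to $\halt$ with probability $\lambda \beta_i(q)$;
\item stops with the remaining probability, which is at least~$\frac12$.
\end{itemize}
Let $\pi_i$ be $\alpha$ placed on the $i$th copy.
Every output has the form $w$ or~$we$ with $w \in \Sigma^*$.
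The two copies have the same transitions on~$\Sigma$, so $\pi_i(w) + \pi_i(we)$ does not depend on~$i$.
Hence
\[
 \pi_2(w) - \pi_1(w) \ = \ \pi_1(we) - \pi_2(we) \ = \ \lambda^{|w|+1} f(w) \,.
\]
Take absolute values and sum over~$w$.
\end{proof}

Suppose that $f = 2h-1$ on its support, where $h$ takes values in $\{0,1,2,\ldots\}$.
Then $|f|-f$ is $2$ at the zeros of~$h$ and $0$ elsewhere, so $d(\pi_1,\pi_2) - y$ is a weighted count of these zeros.

\begin{proof}[Proof of Theorem~\ref{thm-strict}]
Given a PCP instance, read $u(w)$ and $v(w)$ as decimal numerals $U(w)$ and~$V(w)$; the empty numeral is~$0$.
As the digit~$0$ does not occur, $h := (U-V)^2$ vanishes exactly on the solutions and on the empty word.
We have
\[
 U(wa) = 10^{|u(a)|}\, U(w) + U(a) \,, \qquad V(wa) = 10^{|v(a)|}\, V(w) + V(a) \,.
\]
So appending a letter~$a$ multiplies the vector $(U^2, UV, V^2, U, V, 1)$ by a nonnegative matrix~$A(a)$.
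With $\alpha = (0,0,0,0,0,1)$ and $\beta = (2,-4,2,0,0,-1)$ we obtain a weighted automaton for $f = 2h-1$.
By Lemma~\ref{lem-realise},
\[
 d(\pi_1,\pi_2) \ = \ y + 2 \sum_{w \,:\, h(w)=0} \lambda^{|w|+1} \,.
\]
The empty word contributes~$2\lambda$.
Thus $d(\pi_1,\pi_2) > y + 2\lambda$ if and only if there is a solution.
\end{proof}

\begin{remark}
The encoding of PCP by integer matrices goes back to Paterson~\cite{Pat70}, and the squared difference is standard in work on probabilistic automata~\cite{Cla81,BC03}.
If one grants that emptiness of probabilistic automata is undecidable, as in~\cite{Kie18}, then Theorem~\ref{thm-strict} is immediate from Lemma~\ref{lem-realise}: take $f(w) = \frac12 - \Pr(w \text{ is accepted})$ and $\tau = y$.
\end{remark}

\subsection{Non-Strict Thresholds}

The following by-product is not used elsewhere in the paper.
To obtain it, we make a solution \emph{decrease} the distance.

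\begin{theorem} \label{thm-nonstrict}
No algorithm decides the non-strict threshold-distance problem.
\end{theorem}
\begin{proof}
Let $U,V,h$ be as above, let $\ell \ge 1$ bound the lengths of all $u(a)$ and~$v(a)$, and set $B := 10^{2\ell}$ and $N(w) := B^{|w|}$.
Then $0 \le h < N$.
A word over $\Sigma \times \{0,\ldots,B-1\}$ is the same as a word $w \in \Sigma^*$ together with an integer $0 \le z < N(w)$, written with $|w|$ digits in base~$B$.
Define
\[
 f(w,z) \ := \ h(w) - 2 - z \,, \qquad R \ := \ \tfrac12 (h-1)(h-2) + \tfrac12 (N+1-h)(N+2-h) \,.
\]
Each of $U$, $V$, $z$ and $N-1$ starts at~$0$, and appending a letter applies to it an affine map with nonnegative coefficients.
As before, the polynomials $f$ and~$R$ in these quantities are therefore computed by weighted automata whose states are monomials.
Choose $\lambda$ small for both automata.

If $h(w) \ge 1$, then splitting $\sum_z |f(w,z)|$ at $z = h(w)-2$ gives two arithmetic series with total~$R(w)$.
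If $h(w) = 0$, the sum is $2 + 3 + \cdots + (N(w)+1) = R(w) - 2$.
So Lemma~\ref{lem-realise}, applied to~$f$, yields an LMC with
\[
 d(\pi_1,\pi_2) \ = \ y_R - 2 \sum_{w \,:\, h(w)=0} \lambda^{|w|+1} \,, \qquad \text{where } y_R := \sum_{w \in \Sigma^*} \lambda^{|w|+1} R(w) \,.
\]
The same lemma, applied to~$R$, computes~$y_R$.
Finally, $d(\pi_1,\pi_2) \ge y_R - 2\lambda$ if and only if there is no solution.
\end{proof}

\section{Approximation}

The \emph{approximation problem} is the following: given an LMC, initial distributions $\pi_1,\pi_2$ and a rational $\varepsilon > 0$ in binary, output a rational within~$\varepsilon$ of $d(\pi_1,\pi_2)$.

\subsection{Hardness}

\begin{theorem}[Kiefer] \label{thm-hard}
The approximation problem is \#P-hard, already for acyclic LMCs.
\end{theorem}
\begin{proof}
Take a formula with $n$ variables and clauses $C_1,\ldots,C_m$, and add the empty clause as a dummy~$C_0$.
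For each $j \in \{0,\ldots,m\}$ build a path with $n$ steps.
Its $i$th step has a transition of weight~$1$ for each letter $a \in \{0,1\}$ such that setting the $i$th variable to~$a$ makes no literal of~$C_j$ true.
An assignment $w \in \{0,1\}^n$ can traverse path~$j$ if and only if it falsifies~$C_j$.
Let $\alpha$ be uniform on the $m+1$ starting states.
Let $\beta$ be $-(m+1)$ at the end of path~$0$, be $2(m+1)$ at the ends of the other paths, and be $0$ elsewhere.

This acyclic automaton computes $f(w) = 2h(w)-1$ on $\{0,1\}^n$, where $h(w)$ is the number of clauses among $C_1,\ldots,C_m$ that $w$ falsifies.
On words of other lengths it computes~$0$.
If the formula has $k$ satisfying assignments, Lemma~\ref{lem-realise} gives
\[
 d(\pi_1,\pi_2) \ = \ y + 2 \lambda^{n+1} k \,.
\]
An approximation within $\varepsilon := \lambda^{n+1}/2$ determines~$k$ within~$\frac14$, hence exactly.
This $\varepsilon$ has polynomially many bits.
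\end{proof}

Computing the distance exactly is now known to be \#P-hard even for product distributions~\cite{BGM23}; the proof above does not rely on this.

\subsection{General LMCs}

\begin{theorem}[Kiefer] \label{thm-pspace}
The approximation problem can be solved in polynomial space.
\end{theorem}

Fix an LMC $(Q,\Sigma,M,\eta)$ and write $s := |Q|$.
For $x \in \R^Q$ define
\[
 F_n(x) \ := \ \sum_{|w| < n} |x M(w) \eta^\top| \,,
\]
so that $d(\pi_1,\pi_2) = \lim_n F_n(x_0)$ for $x_0 := (\pi_1-\pi_2)/2$.
Each $F_n$ is a seminorm, and $F_0 = 0$.
Splitting off the first letter, and using that the probabilities at each state sum to~$1$, we get
\begin{align}
 F_{n+1}(x) \ &= \ |x \eta^\top| + \sum_{a \in \Sigma} F_n(x M(a)) \,, \label{eq-rec} \\
 \norm{x} \ &\ge \ |x \eta^\top| + \sum_{a \in \Sigma} \norm{x M(a)} \,. \label{eq-mass}
\end{align}
By induction $F_n(x) \le \norm{x}$.
Hence $|F_n(x) - F_n(x')| \le \norm{x-x'}$.

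For an integer $K \ge 1$, let $G$ be the set of vectors of norm at most~$1$ whose entries are multiples of~$1/K$.
Define $[x] \in G$ by rounding the entries of $x/\norm{x}$ towards zero, and set $[0] := 0$.
The vectors $x$ and $\norm{x} \cdot [x]$ differ in norm by at most $\frac{s}{K}\norm{x}$, so
\begin{equation} \label{eq-round}
 \big| F_n(x) - \norm{x} \, F_n([x]) \big| \ \le \ \tfrac{s}{K} \norm{x} \,.
\end{equation}
This suggests running the recurrence~\eqref{eq-rec} on the grid.
Define a matrix~$P$, indexed by $S := G \cup \{\goal\}$, by
\[
 P(g,g') \ := \sum_{a \,:\, [g M(a)] = g'} \norm{g M(a)} \,, \qquad
 P(g,\goal) \ := \ |g \eta^\top| \qquad (g,g' \in G) \,,
\]
with $P(\goal,\goal) := 1$ and $P(\goal,g) := 0$.
By~\eqref{eq-mass}, $P$ is substochastic.

\begin{lemma} \label{lem-grid}
For all $n \ge 0$ and $x \in \R^Q$ we have
$\big| F_n(x) - \norm{x} \, P^n([x],\goal) \big| \le \frac{ns}{K} \norm{x}$.
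\end{lemma}
\begin{proof}
We use induction on~$n$.
For $n=0$ both terms vanish.
For the step, put $g := [x]$.
By \eqref{eq-rec} and the definition of~$P$,
\[
 F_{n+1}(g) - P^{n+1}(g,\goal) \ = \ \sum_{a \in \Sigma} \Big( F_n(g M(a)) - \norm{g M(a)} \, P^n([g M(a)],\goal) \Big) \,.
\]
By the induction hypothesis and~\eqref{eq-mass}, this has absolute value at most $\frac{ns}{K} \sum_a \norm{g M(a)} \le \frac{ns}{K}$.
Multiply by~$\norm{x}$ and add the error~\eqref{eq-round} for~$F_{n+1}$.
\end{proof}

It remains to choose $n$ and to evaluate~$P^n$.
The first is done by the same tail bound as in~\cite{Kie18}.
The second is done by Savitch's recursion~\cite{Sav70}, with the rounding that is customary in space-bounded computation (see, e.g.,~\cite{SZ99}).

\begin{proof}[Proof of Theorem~\ref{thm-pspace}]
Let $p$ be the least positive entry of $\eta$ and the matrices~$M(a)$.
Set $j := \lceil 3/(\varepsilon p^s) \rceil$, let $n = 2^t$ be the least power of two with $n \ge js$, and set
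\[
 K \ := \ \lceil 3ns/\varepsilon \rceil \,, \qquad L \ := \ \lceil 6n(2K+2)^s/\varepsilon \rceil \,.
\]
These numbers are computable in polynomial time.
In particular, $t$ and the bit size of the elements of~$S$ are polynomial.

From any state, the LMC stops after fewer than $s$ letters with probability at least~$p^s$, by following a shortest path to a state that can stop.
So it outputs $n$ or more letters with probability at most $(1-p^s)^j \le 1/(jp^s) \le \varepsilon/3$.
Therefore $|d(\pi_1,\pi_2) - F_n(x_0)| \le \varepsilon/3$.
As $\norm{x_0} \le 1$, Lemma~\ref{lem-grid} gives
\begin{equation} \label{eq-two-thirds}
 \big| d(\pi_1,\pi_2) - \norm{x_0} \, P^n([x_0],\goal) \big| \ \le \ 2\varepsilon/3 \,.
\end{equation}

Write $\lfloor X \rfloor$ for the matrix~$X$ with its entries rounded down to multiples of~$1/L$.
Define substochastic matrices $P_0 := \lfloor P \rfloor$ and $P_{i+1} := \lfloor P_i^2 \rfloor$.
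Measure matrices by their largest absolute row sum.
Each rounding adds an error of at most $|S|/L$.
Each squaring at most doubles the error, since $X^2 - Y^2 = X(X-Y) + (X-Y)Y$.
As $|S| \le (2K+2)^s$, the matrix $P_t$ is within $(2^{t+1}-1)|S|/L \le \varepsilon/3$ of~$P^n$.
By~\eqref{eq-two-thirds}, we may output $\norm{x_0} \, P_t([x_0],\goal)$.

An entry of~$P_0$ can be computed in polynomial time.
To compute $P_{i+1}(g,g')$, run through all $r \in S$, compute $P_i(g,r)$ and $P_i(r,g')$ recursively in reused space, add their product to a running sum, and round at the end.
The recursion has depth~$t$.
Each level stores three elements of~$S$ and a constant number of multiples of $1/L^2$ in~$[0,1]$.
So the total space is polynomial.
\end{proof}

\section{Open Problems}

We have not narrowed the gap between \#P-hardness and PSPACE for the approximation problem.

The lower bounds, including Theorem~\ref{thm-nonstrict}, carry over to LMCs on infinite words, by padding each finite word with a new letter forever.
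Our proof of the upper bound does not: it uses the stopping probabilities to show that an exponential horizon~$n$ suffices, and we have no such bound for infinite words.

\end{document}
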